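\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\ball}{\overline{\mathbb B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Weighted shifts and the spin ball]{Weighted shifts and free extreme points of the spin ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evert and Passer proved that in three or more variables, the spin ball is strictly larger than the minimal matrix convex set over the Euclidean ball. Their proof rests on two free extreme points, of sizes four and six, that are certified by computer algebra. We give a short proof by hand, using a diagonal matrix and a cyclic weighted shift for which the defining pencil splits into $2\times 2$ blocks. The same argument produces free extreme points of every size $n\geq 4$.
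\end{abstract}

\maketitle

\section{Introduction}

A basic problem of dilation theory is to decide when a tuple of self-adjoint matrices is the compression of a commuting tuple with joint spectrum in a given convex body. The tuples that admit such a dilation form the minimal matrix convex set over that body. For the closed disk, one linear matrix inequality settles the problem: by \cite[Proposition 14.14]{HKMS}, the pair $(X_1,X_2)$ has such a dilation exactly when
\[ \begin{bmatrix} X_1 & X_2 \\ X_2 & -X_1 \end{bmatrix} \,\preceq\, I. \]
The two coefficients here are anticommuting self-adjoint unitaries. Using the universal $g$-tuple $F^{[g]}$ of such unitaries instead, one obtains the spin ball $\cD_{F^{[g]}}$. Whether this set remains minimal for $g\geq 3$ was asked in \cite{Pas} and \cite{FHMP}.

Evert and Passer showed that it does not \cite[Theorem 2.9 and Corollary 3.9]{EP}. They exhibit free extreme points of $\cD_{F^{[3]}}$ at levels $4$ and $6$, in a particular block form, whereas a minimal matrix convex set has no free extreme points above level $1$. The entries of their two examples involve radicals, and the linear systems that certify irreducibility and extremality are solved by machine in exact arithmetic. The passage to $g>3$ then relies on the spanning theorem of \cite{EH}.

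Other routes lead to the failure of minimality alone. As noted in \cite{EP}, the problem is tied to entangled states on $\CC^2\otimes\CC^n$ with positive partial transpose (PPT), which exist for $n\geq 4$ by \cite{Wor, Hor}. More recently, Netzer \cite{NetL} proved that the minimal operator system over a Lorentz cone of dimension at least four is not subhomogeneous, so for $g \geq 3$ no linear matrix inequality describes the minimal matrix convex set over the ball. Those statements do not exhibit free extreme points of the spin ball at prescribed levels. For maximal matrix convex sets over polygons, explicit free extreme points are constructed in \cite{NetP, EG}.

In Theorem \ref{thm:main}, we replace the two examples of Evert and Passer with one family that covers every level $n\geq 4$ and has their block form at every even level. The only numerical input is the spectral decomposition of the matrices
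\[ \begin{bmatrix} 3 & 4 \\ 4 & -3 \end{bmatrix} \qquad\text{and}\qquad \begin{bmatrix} 3 & 2 \\ 2 & 3 \end{bmatrix}. \]
Our contribution is the choice of tuple, and its ingredients have precedents. Shifts appear as off-diagonal blocks in the PPT states of \cite{Hor, TAHKSL}, and the circulant states of \cite{CK} use a cyclic pattern to split both a matrix and its partial transpose into small blocks. Like Evert and Passer, we rule out dilations by testing them on the kernel of the pencil, a method that comes from \cite{EHKM, EH}.

After fixing notation below, we treat three variables in Section \ref{sec:shifts}. In Section \ref{sec:more}, we show that appending a zero coordinate preserves free extreme points of the spin ball. This gives the result for all $g\geq 3$ with no change of level and without the spanning theorem.

\subsection{Preliminaries and notation}

All matrices are complex, and $SM_n^g$ is the set of $g$-tuples of self-adjoint $n\times n$ matrices.

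\begin{definition}
For $A\in SM_d^g$ and a $g$-tuple $X$ of matrices of a common, possibly rectangular, size, set $\Lambda_A(X)=\sum_j A_j\otimes X_j$. The \textbf{free spectrahedron} $\cD_A$ consists of the self-adjoint tuples $X$ with $\Lambda_A(X)\preceq I$. Its \textbf{level} $n$ is $\cD_A\cap SM_n^g$. The \textbf{matrix range} $\cW(A)$ consists of the images of $A$ under unital completely positive (UCP) maps into matrix algebras.
\end{definition}

\begin{definition}
A \textbf{matrix convex combination} of tuples $Y^{(i)}$ is a finite sum
\begin{equation}\label{eq:comb}
X=\sum_i V_i^*Y^{(i)}V_i, \qquad \sum_i V_i^*V_i=I, \qquad V_i\neq 0,
\end{equation}
and a set $K$ closed under these is \textbf{matrix convex}. A point $X\in K$ is \textbf{free extreme} if, in every expression \eqref{eq:comb} with $Y^{(i)}\in K$, each $Y^{(i)}$ is unitarily equivalent to $X$ or to a tuple $X\oplus Z$. It is \textbf{Arveson extreme} if every dilation $Y\in K$ of the form
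\begin{equation}\label{eq:dil}
Y_j=\begin{bmatrix} X_j & B_j^* \\ B_j & D_j \end{bmatrix}, \qquad 1\leq j\leq g,
\end{equation}
has $B=0$. It is \textbf{irreducible} if only scalar matrices commute with all of the $X_j$.
\end{definition}

We need the easy half of a known characterization \cite[Theorem 1.1]{EHKM}, and we recall the standard proof.

\begin{lemma}\label{lem:criterion}
An irreducible Arveson extreme point of $K$ is free extreme.
\end{lemma}
\begin{proof}
In \eqref{eq:comb}, the column $V$ with entries $V_i$ is an isometry that compresses $\bigoplus_i Y^{(i)}\in K$ to $X$. Since $X$ is Arveson extreme, the range of $V$ is reducing, so $Y_j^{(i)}V_i=V_iX_j$. Then $V_i^*V_i$ commutes with each $X_j$ and must be a positive scalar. Thus a multiple of $V_i$ is an isometry that identifies $X$ with a direct summand of $Y^{(i)}$.
\end{proof}

Let $\ball_g$ be the closed unit ball of $\mathbb R^g$. The smallest matrix convex set with first level $\ball_g$ is the set $\cW^{\min}(\ball_g)$ of matrix convex combinations of its points. The largest is $\cW^{\max}(\ball_g)$, which consists of the self-adjoint tuples $A$ with $\sum_j x_jA_j\preceq I$ for all $x\in\ball_g$.

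\begin{definition}
Denote the Pauli matrices by
\[ P=(P_1,P_2,P_3)=\left(\begin{bmatrix}1&0\\0&-1\end{bmatrix},\begin{bmatrix}0&1\\1&0\end{bmatrix},\begin{bmatrix}0&i\\-i&0\end{bmatrix}\right). \]
Put $F^{[2]}=(P_1,P_2)$, and given $F^{[g]}=(F_1,\dots,F_g)$, put
\begin{equation}\label{eq:rec}
F^{[g+1]}=(F_1\otimes P_1,\ \dots,\ F_g\otimes P_1,\ I\otimes P_2).
\end{equation}
The \textbf{spin ball} in $g$ variables is $\cD_{F^{[g]}}$.
\end{definition}

This is the usual faithful representation of the complex Clifford algebra, so $F=F^{[g]}$ is universal among $g$-tuples of anticommuting self-adjoint unitaries. In particular, $F\mapsto -F$ extends to a $*$-automorphism, which gives $\cD_F=-\cD_F$. The first level of $\cD_F$ is $\ball_g$, because $\Lambda_F(x)^2=\|x\|^2I$. For $g=3$, the Clifford algebra is $M_2\oplus M_2$, and its two irreducible representations send the generators to $P$ and $-P$. Therefore
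\begin{equation}\label{eq:norm}
X\in\cD_{F^{[3]}} \quad\iff\quad \Lambda_P(X)=\begin{bmatrix} X_1 & X_2+iX_3 \\ X_2-iX_3 & -X_1\end{bmatrix} \text{ is a contraction.}
\end{equation}

\section{Weighted Shifts}\label{sec:shifts}

The cases $n=4$ and $n=6$ of the next theorem, together with the case $g=3$ of Corollary \ref{cor:all}, make up \cite[Theorem 2.9]{EP}.

\begin{theorem}\label{thm:main}
For every $n\geq 4$, the spin ball $\cD_{F^{[3]}}$ has a free extreme point $X$ at level $n$. If $n$ is even, then $X$ may be chosen in the form
\begin{equation}\label{eq:form}
X_j=\begin{bmatrix} 0 & C_j \\ \overline{C_j} & 0\end{bmatrix}, \qquad j=1,2,3,
\end{equation}
where $C_1,C_2,C_3\in M_{n/2}(\CC)$ are symmetric.
\end{theorem}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $\CC^n$, with indices read modulo $n$. Put $m=\lfloor n/2\rfloor$ and
\[
h_k=\begin{cases} \phantom{-}3/5, & 1\leq k\leq m,\\ -3/5, & m<k\leq n,\end{cases}
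\qquad\qquad
t_k=\begin{cases} 4/5, & h_k=h_{k+1},\\ 2/5, & h_k\neq h_{k+1}.\end{cases}
\]
Define $He_k=h_ke_k$ and $Te_k=t_ke_{k+1}$, and let $X$ be the self-adjoint triple with
\[ X_1=H, \qquad X_2-iX_3=T. \]

\smallskip
\noindent\textit{Membership.} The space $\CC^n\oplus\CC^n$ is the orthogonal sum of the $n$ planes with bases $(e_k,0),(0,e_{k+1})$. Each plane is invariant under $\Lambda_P(X)=\left[\begin{smallmatrix} H & T^*\\ T & -H\end{smallmatrix}\right]$, which acts on it by
\[
\begin{bmatrix} h_k & t_k\\ t_k & -h_{k+1}\end{bmatrix}
\ =\ \frac15\begin{bmatrix} \pm3 & 4\\ 4 & \mp3\end{bmatrix}
\quad\text{or}\quad
\frac15\begin{bmatrix} \pm3 & 2\\ 2 & \pm3\end{bmatrix},
\]
according as $h_k=h_{k+1}$ or not. Here $\pm$ is the sign of $h_k$. The first matrix is unitary. The second has eigenvalues $\pm1$ and $\pm1/5$, and $(1,\pm1)$ is an eigenvector for $\pm1$. Hence $X\in\cD_{F^{[3]}}$ by \eqref{eq:norm}. Moreover, $\Lambda_P(X)$ preserves the norm of
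\begin{enumerate}
\item[(a)] both $(e_k,0)$ and $(0,e_{k+1})$, whenever $h_k=h_{k+1}$;
\item[(b)] $(e_k,\pm e_{k+1})$, for every $k$.
\end{enumerate}

\smallskip
\noindent\textit{Dilations.} Let $Y\in\cD_{F^{[3]}}$ be as in \eqref{eq:dil}. After a permutation of the basis, the contraction $\Lambda_P(Y)$ has first block column $\left[\begin{smallmatrix}\Lambda_P(X)\\ \Lambda_P(B)\end{smallmatrix}\right]$, so
\[ \|\Lambda_P(X)v\|^2+\|\Lambda_P(B)v\|^2\leq\|v\|^2 \qquad\text{for all } v\in\CC^n\oplus\CC^n. \]
Thus $\Lambda_P(B)$ annihilates each vector $(\xi,\eta)$ listed in (a) and (b). That is,
\[ B_1\xi+(B_2+iB_3)\eta=0, \qquad (B_2-iB_3)\xi-B_1\eta=0. \]
The vectors in (a) give $B_1e_k=B_1e_{k+1}=0$ whenever $h_k=h_{k+1}$. Since $m\geq2$ and $n-m\geq2$, every index belongs to such a pair, so $B_1=0$. The vectors in (b) now give $B_2+iB_3=B_2-iB_3=0$. Hence $B=0$, and $X$ is Arveson extreme.

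\smallskip
\noindent\textit{Irreducibility.} A matrix $R$ that commutes with $X$ commutes with $H$, $T$ and $T^*$. The only index with $(h_k,t_k)=(3/5,2/5)$ is $k=m$, so $\CC e_m$ is a joint eigenspace of the diagonal matrices $H$ and $T^*T$. Thus $Re_m=\lambda e_m$ for some $\lambda$. The vectors $T^ke_m$ span $\CC^n$, so $R=\lambda I$. By Lemma \ref{lem:criterion}, $X$ is free extreme.

\smallskip
\noindent\textit{Block form.} For $n=2m$, the form \eqref{eq:form} comes from the half turn and a reflection of the cycle. Define a unitary $S$ and a conjugate-linear isometry $J$ by
\[ Se_k=i^m(-1)^ke_{k+m}, \qquad Je_k=e_{m+1-k}. \]
Then $S^2=J^2=I$ and $JSe_k=(-i)^m(-1)^ke_{1-k}=-SJe_k$, so $J$ interchanges the two eigenspaces of $S$. From $h_{k+m}=-h_k$ and $t_{k+m}=t_k$ we get $SH=-HS$ and $ST=-TS$. From $h_{m+1-k}=h_k$ and $t_{m-k}=t_k$ we get $JH=HJ$ and $JT=T^*J$. So each $X_j$ anticommutes with $S$ and commutes with $J$.

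Choose an orthonormal basis $f_1,\dots,f_m$ of $\ker(S-I)$. In the orthonormal basis $f_1,\dots,f_m,Jf_1,\dots,Jf_m$, we have $S=I\oplus(-I)$ and $J(u,v)=(\overline v,\overline u)$. Anticommutation with $S$ says that $X_j=\left[\begin{smallmatrix}0&C_j\\ C_j^*&0\end{smallmatrix}\right]$, and commutation with $J$ says that $C_j^*=\overline{C_j}$.
\end{proof}

\begin{example}
For $n=4$, the vectors $f_1=(e_1+e_3)/\sqrt2$ and $f_2=(e_2-e_4)/\sqrt2$ yield
\[ (C_1,C_2,C_3)=\frac15\left(\begin{bmatrix}0&3\\3&0\end{bmatrix},\begin{bmatrix}3&0\\0&1\end{bmatrix},\begin{bmatrix}-i&0\\0&3i\end{bmatrix}\right). \]
\end{example}

\begin{remark}
For any $0<h<1$, the numbers $3/5$, $4/5$, $2/5$ may be replaced by $h$, $\sqrt{1-h^2}$, $1-h$. The eigenvalue $\pm1/5$ becomes $\pm(2h-1)$, and the argument is otherwise the same. Since $\|X_1\|=h$, each level $n\geq4$ contains a continuum of pairwise inequivalent free extreme points.
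\end{remark}

\begin{remark}
The bound $n\geq4$ in Theorem \ref{thm:main} is sharp. If $X\in\cD_{F^{[3]}}$, then $\rho=I+\Lambda_P(X)$ is PPT, since conjugation by $P_3\otimes I$ carries its partial transpose in the first factor to $I-\Lambda_P(X)$. For $n=2,3$, every PPT matrix on $\CC^2\otimes\CC^n$ is a sum of tensor products of positive matrices \cite{Wor, HHH}. We may then write $\rho=\sum_i(I+\Lambda_P(x^{(i)}))\otimes Q_i$ with $x^{(i)}\in\ball_3$ and $Q_i\succeq0$. Comparing coefficients gives $\sum_iQ_i=I$ and $X=\sum_ix^{(i)}Q_i$, so $X$ lies in $\cW^{\min}(\ball_3)$ and is not free extreme.
\end{remark}

\section{More Variables}\label{sec:more}

In \cite[Corollary 3.9]{EP}, a free extreme point of $\cD_{F^{[3]}}$ is used to obtain a free extreme point of $\cD_{F^{[g]}}$ whose size may be larger. In fact, no enlargement is needed.

\begin{proposition}\label{prop:zero}
Let $g\geq 2$. If $X$ is an Arveson extreme point of $\cD_{F^{[g]}}$, then $(X,0)$ is an Arveson extreme point of $\cD_{F^{[g+1]}}$.
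\end{proposition}
\begin{proof}
Write $F=F^{[g]}$. By \eqref{eq:rec}, a tuple $(Y,Z)$ belongs to $\cD_{F^{[g+1]}}$ exactly when
\begin{equation}\label{eq:next}
\begin{bmatrix} I-\Lambda_F(Y) & -I\otimes Z\\ -I\otimes Z & I+\Lambda_F(Y)\end{bmatrix}\succeq0.
\end{equation}
This holds for $(X,0)$ because $\pm X\in\cD_F$. Suppose it holds for a dilation $(Y,Z)$, with $Y$ as in \eqref{eq:dil} and $Z=\left[\begin{smallmatrix}0&b^*\\ b&d\end{smallmatrix}\right]$. The top-left block shows that $Y\in\cD_F$, so $B=0$ and $\Lambda_F(D)\preceq I$. Compressing \eqref{eq:next} now gives
\[
0\ \preceq\ \begin{bmatrix} I-\Lambda_F(X) & -I\otimes b^*\\ -I\otimes b & I+\Lambda_F(D)\end{bmatrix}
\ \preceq\ \begin{bmatrix} I-\Lambda_F(X) & -I\otimes b^*\\ -I\otimes b & 2I\end{bmatrix},
\]
and a Schur complement yields $I-\Lambda_F(X)\succeq\frac12\,I\otimes b^*b$. Since $F_1^2=I$, this is also the Schur complement condition for
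\[ \left(\begin{bmatrix} X_1 & b^*/\sqrt2\\ b/\sqrt2 & 0\end{bmatrix},\ X_2\oplus0,\ \dots,\ X_g\oplus0\right) \]
to belong to $\cD_F$. As $X$ is Arveson extreme, $b=0$.
\end{proof}

For the dual statement below, we use the Effros--Winkler bipolar theorem \cite{EW} (see also \cite[Proposition 4.3]{HKM}) in the following form. If $K$ is a levelwise closed matrix convex set containing $0$ and $X\notin K$, then some self-adjoint matrix tuple $A$ has $K\subseteq\cD_A$ and $X\notin\cD_A$.

\begin{corollary}\label{cor:all}
Let $g\geq3$. Then $\cD_{F^{[g]}}$ has a free extreme point at every level $n\geq4$, so it is not the matrix convex hull of finitely many of its levels. Moreover,
\[ \cD_{F^{[g]}}\neq\cW^{\min}(\ball_g) \qquad\text{and}\qquad \cW(F^{[g]})\neq\cW^{\max}(\ball_g). \]
\end{corollary}
\begin{proof}
Write $F=F^{[g]}$, and let $X$ be the triple from the proof of Theorem \ref{thm:main} followed by $g-3$ zeros. It is irreducible, and it is Arveson extreme in $\cD_F$ by Proposition \ref{prop:zero}. By Lemma \ref{lem:criterion} it is free extreme, so it is not a matrix convex combination of points of $\cD_F$ of size less than $n$. In particular, $X\notin\cW^{\min}(\ball_g)$.

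The set $\cW^{\min}(\ball_g)$ is levelwise closed, since $Y\in SM_r^g$ belongs to it exactly when $(I,Y)$ lies in the convex hull of the compact set $\{(Q,xQ): x\in\ball_g,\ Q\succeq0,\ \operatorname{tr}Q=r\}$. The bipolar theorem therefore provides $A$ with $\ball_g\subseteq\cD_A$ and $X\notin\cD_A$. The first property says that $A\in\cW^{\max}(\ball_g)$. The second shows that $A\notin\cW(F)$, because a UCP map $\phi$ with $\phi(F)=A$ would give $\Lambda_A(X)=(\phi\otimes\mathrm{id})(\Lambda_F(X))\preceq I$.
\end{proof}

\end{document}
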